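\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}

\newcommand{\p}{\ensuremath{\mathrm{P}}}
\newcommand{\np}{\ensuremath{\mathrm{NP}}}
\newcommand{\ccum}{\ensuremath{\mathrm{CCUM}}}
\newcommand{\demand}{\ensuremath{\mathrm{DEMAND}}}
\newcommand{\assign}{\ensuremath{\mathrm{ASSIGN}}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\rk}{\mathrm{rank}}

\title{The Complexity of Coalitional Borda Manipulation\\ in Single-Peaked Electorates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unweighted manipulation of Borda elections is $\np$-hard for two
manipulators, but Yang and Guo showed that this case is in $\p$ when the
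electorate is single-peaked. The single-peaked case with three or more
manipulators has remained open. We prove that it is $\np$-complete for every
fixed number of manipulators from three on, and that elections with ten voters
already suffice for hardness. We also prove that the two-manipulator case
becomes $\np$-complete once a single voter may ignore the axis. This determines
the complexity for every fixed coalition size and every fixed number of such
mavericks. Two polynomial-time algorithms complement these results, and both
apply to all scoring protocols. One solves the case of two single-peaked
manipulators. The other finds $t+1$ successful single-peaked votes whenever $t$
exist.
\end{abstract}

\section{Introduction}\label{sec:intro}

Voters who coordinate their ballots can often change the winner of an election,
and one would like to know how hard it is for them to work out what to do. The
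answer may depend on which ballots can occur. A series of
papers~\cite{walsh,shield,bypass} has examined single-peaked electorates, whose
preferences follow a common left-right axis, and has found that many attacks
that are $\np$-hard in general become easy there. For manipulation, most of
this work concerns weighted voters and a fixed number of candidates. The central
example for unweighted voters is the Borda count. It is $\np$-hard to manipulate
with two manipulators~\cite{bnw,davies}, and in 2013 Yang and Guo~\cite{yg}
proved that this hardness disappears in single-peaked electorates. Their
algorithm stops at two manipulators. The complexity for three or more is posed
as an open problem in the survey of Elkind, Lackner, and Peters~\cite{elp}. In
this paper we solve that problem. Earlier work is discussed further in
Section~\ref{sec:related}.

One step of our proof resembles the \emph{demaverickification} of Faliszewski,
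Hemaspaandra, and Hemaspaandra~\cite{fhh}. They replace voters who violate the
axis (mavericks) by single-peaked voters who have the same effect on the scores,
and so extend control algorithms to nearly single-peaked electorates. We realize
prescribed Borda score differences by single-peaked voters and use this to carry hardness into perfectly
single-peaked electorates. We obtain the following results.

\begin{itemize}
\item For each $t\geq 3$, Borda manipulation by $t$ unweighted manipulators is
$\np$-complete in single-peaked electorates. For $t=3$, seven nonmanipulators
are enough.

\item For two manipulators, allowing one maverick takes the problem from $\p$ to
$\np$-completeness. A full classification by coalition size and number of
mavericks follows.

\item The two-manipulator theorem of Yang and Guo holds for every scoring
protocol, however many of the nonmanipulators are mavericks.

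\item For every scoring protocol, if $t$ single-peaked manipulators can succeed,
then successful single-peaked votes for $t+1$ manipulators can be found in
polynomial time. By our first result, the extra voter cannot be avoided unless
$\p=\np$.
\end{itemize}

We prove the realization lemma in the main text and explain there how the other
arguments work. Their full proofs are in the appendix.

\section{Preliminaries}\label{sec:prelims}

This section fixes our model and notation. The auxiliary problems used in our
reductions are defined formally in Appendix~\ref{app:defs}. All reductions are
polynomial-time many-one reductions.

\smallskip
\noindent{\bf Elections}\quad
An election has a set $C$ of $m$ candidates and a list of votes, each a linear
order on $C$. We write $\rk_\sigma(c)$ for the number of candidates above $c$ in
vote $\sigma$, so the top candidate has rank $0$. A scoring protocol is a vector
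of nonnegative integers $\alpha_0\geq\cdots\geq\alpha_{m-1}$, and under it
$\sigma$ gives $\alpha_{\rk_\sigma(c)}$ points to $c$. Borda has
$\alpha_q=m-1-q$. The total that $c$ gets from a list $S$ of votes is
$\score_S(c)$. All candidates of maximum score are winners.

\smallskip
\noindent{\bf (Nearly) Single-peakedness}\quad
An axis is a linear order $L$ on $C$. A vote is single-peaked if, for each $q$,
its top $q$ candidates form an interval of $L$. Otherwise it is a maverick.
Following~\cite{fhh}, a $k$-maverick-SP society is one with at most $k$
mavericks, manipulators included. The case $k=0$ is ordinary single-peakedness.
As in~\cite{walsh,shield,fhh,yg}, the axis is part of the input.

\smallskip
\noindent{\bf Attacks}\quad
In constructive coalition unweighted manipulation with $t$ manipulators
($\ccum_t$) over $k$-maverick-SP societies, we are given $C$, $L$, a candidate
$p$, and the list $S$ of the nonmanipulators' votes. We ask whether $t$ votes
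can be added to $S$ so that $p$ is a winner and the resulting list has at most
$k$ mavericks. For Borda this problem is clearly in $\np$.

We name the candidates so that the axis reads
\[ a_\ell,\ \ldots,\ a_1,\ p,\ b_1,\ \ldots,\ b_r, \]
and we put $n=\ell+r$. The $a_i$ are the \emph{left} candidates and the $b_j$
are the \emph{right} candidates. A single-peaked vote with $p$ on top is
precisely an interleaving, below $p$, of $a_1>\cdots>a_\ell$ and
$b_1>\cdots>b_r$. We call such a vote a \emph{merge}.

We may always assume that the manipulators rank $p$ first (for Borda this is
observed in~\cite{yg}). To see this, take a vote and let $I$ consist of $p$ and
everyone above $p$. Reorder $I$ so that $p$ comes first. Candidates outside $I$
keep their points, $p$ loses none, and the other members of $I$ go from having at
least as many points as $p$ to having at most as many. If the vote was
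single-peaked, then $I$ is an interval with $p$ at one end, and ordering $I$ by
distance from $p$ yields a merge.

\section{Hardness}\label{sec:hard}

Our main result is the following. Its $k=0$ case answers the question
of~\cite{elp}.

\begin{theorem}\label{t:main}
For each $t\geq3$ and $k\geq0$, $\ccum_t$ for Borda elections over
$k$-maverick-SP societies is $\np$-complete.
\end{theorem}

If the manipulators' votes $\sigma_1,\ldots,\sigma_t$ all rank $p$ first, then
$p$ is a Borda winner exactly if
\begin{equation}\label{e:demand}
\sum_{s=1}^t \rk_{\sigma_s}(c)\ \geq\ g(c)\qquad\text{for all }c\neq p,
\end{equation}
where $g(c)=\score_S(c)-\score_S(p)$. We call $g(c)$ the \emph{demand} of $c$.
Let $\demand(t,\mu)$ be the problem in which arbitrary demands are given in
unary and must be met by $t$ votes that rank $p$ first, at least $t-\mu$ of which
are merges.

Unrestricted nonmanipulators can produce essentially any Borda
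scores~\cite{davies}, but single-peaked ones cannot. For example, the two ends of
the axis cannot both have above-average scores, because every vote ranks one of
them last. One dummy candidate is enough to remove such obstacles. However, the
manipulators could then use the dummy to push other candidates down, and so we
also add a guard candidate whose demand prevents that.

\begin{lemma}[Score realization]\label{l:demav}
Let $t\geq1$, $\mu\in\{0,1\}$, and $k\geq\mu$. Then $\demand(t,\mu)$ reduces to
$\ccum_t$ for Borda elections over $k$-maverick-SP societies.
\end{lemma}

\begin{proof}
Take an instance with $n$ candidates other than $p$ and with demands $g$. Extend
the axis to the left by a guard $z$ and then a dummy $d$. Write the new axis as
$d,c_1,\ldots,c_N$, where $c_1=z$ and $N=n+2$. Put $g'(p)=0$,
$g'(z)=t(n+1)+\mu$, and $g'(c)=g(c)+\mu$ for each original candidate $c\neq p$.

We first build a list $S$ with exactly $k-\mu$ mavericks such that
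\[
\score_S(c_i)-\score_S(p)=g'(c_i)\ \text{ for all } i,
\qquad \score_S(d)<\score_S(p).
\]
Start with $k-\mu$ votes that begin with $d>p$. These are mavericks. All further
votes will be among the single-peaked votes
\begin{align*}
R:&\quad c_N>\cdots>c_1>d,\\
F_i:&\quad c_1>\cdots>c_i>d>c_{i+1}>\cdots>c_N\qquad(1\leq i\leq N).
\end{align*}
For $1\leq i<N$, let $\delta_i$ be the current score of $c_i$ minus that of
$c_{i+1}$. Its target value is $g'(c_i)-g'(c_{i+1})$. Adding $R$ lowers every
$\delta_i$ by one, and we do this until no $\delta_i$ is above its target. For
$i<N$, adding the pair $R,F_i$ raises $\delta_i$ by one and leaves the other
differences alone. We use such pairs to reach all the targets. Finally, the pair
$R,F_N$ gives no points to $d$ and $N+1$ points to each other candidate. We add
it until $d$ is behind $p$. Polynomially many votes are used in all.

At most $\mu$ manipulators can now be mavericks. Thus $p$ can be made a winner
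if and only if the demands $g'$ of $z$ and of the original candidates can be met
by $t$ votes that rank $p$ first, at least $t-\mu$ of them merges. In a solution
to either instance, select $t-\mu$ merges, and call the remaining vote, if there
is one, \emph{free}.

Suppose the original instance has a solution. Append $z>d$ to each selected
merge. In the free vote, insert $d$ just below $p$ and put $z$ last. Then $z$ has
total rank $t(n+1)+\mu$, and each original candidate other than $p$ gains $\mu$
in total rank. So $g'$ is met.

Conversely, suppose $g'$ is met. In a merge $z$ is above $d$ and so has rank at
most $n+1$. In the free vote its rank is at most $n+2$. The demand of $z$ forces
equality everywhere. Hence the selected merges end with $z>d$, and the free vote
ends with $z$. Deleting $z$ and $d$ changes no remaining rank in the selected
merges, and lowers each rank in the free vote by at most one. The resulting
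votes meet $g$.
\end{proof}

It remains to show that $\demand(t,0)$ is hard. We pass through a scheduling
problem, $\assign_t$. There are linearly ordered jobs, each of weight $1$ or $2$,
and linearly ordered machines, each with a prescribed load. Job $u$ must go to
one of the $t$ distinct machines $f_1(u),\ldots,f_t(u)$, where each $f_s$ is a
\emph{strictly increasing} map. The question is whether all loads can be met
exactly.

\begin{lemma}\label{l:assign}
For each $t\geq3$, $\assign_t$ is $\np$-hard. This holds even if, for every
machine, the total weight of the jobs that may use it exceeds its load by at
most $2$.
\end{lemma}

This is where the number three enters. Three order-preserving matchings are
enough to lay out a subdivision of any cubic graph, whereas two give only graphs
of maximum degree two.

\begin{lemma}\label{l:encode}
For each $t\geq3$, $\assign_t$ reduces to $\demand(t,0)$.
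\end{lemma}

In this reduction a job of weight $w$ becomes $w$ consecutive left candidates,
and a machine becomes a right candidate called its marker. Manipulator $s$ is
meant to place job $u$ next to the marker of $f_s(u)$, which is possible in a
merge because $f_s$ is increasing. Placing the job just above the marker assigns
it to that machine, and placing it just below does not. The difficulty is that
demands constrain only sums of ranks, so a deviation in one vote might be
cancelled in another. We exclude this in two steps. Tight demands force every
job to be next to some marker in every vote. The markers are then spaced so that
a sum of $t$ marker positions reveals its summands.

Theorem~\ref{t:main} follows from Lemmas~\ref{l:assign} and~\ref{l:encode} and
the $\mu=0$ case of Lemma~\ref{l:demav}. By using many dummies, we can also keep
the number of voters constant.

\begin{theorem}\label{t:few}
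For each $t\geq3$, $\ccum_t$ for Borda elections over single-peaked societies is
$\np$-complete even with $t+4$ nonmanipulators, all but one of whom cast the same
vote.
\end{theorem}

We now turn to two manipulators. Here the single-peaked case is in
$\p$~\cite{yg}, but that result does not survive a single maverick.

\begin{theorem}\label{t:maverick}
For each $k\geq1$, $\ccum_2$ for Borda elections over $k$-maverick-SP societies
is $\np$-complete.
\end{theorem}

The reductions in~\cite{bnw,davies} leave all voters unrestricted. In our
instances for $k=1$, all nonmanipulators and at least one manipulator must
respect the axis.

Theorems~\ref{t:main} and~\ref{t:maverick} also hold if $p$ must be the unique
winner: in the proof of Lemma~\ref{l:demav}, build $S$ for the score differences
$g'(c_i)-1$, $c_i\neq p$. Hardness for $k=0$ also holds if no axis is given and
the final election need only be single-peaked on some axis. For this, add the
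axis order and its reverse to $S$. No score difference changes. Each pair of
neighbors on our axis is the intersection of a top segment of one new vote with
a top segment of the other, so only our axis and its reverse remain possible.

\section{Algorithms}\label{sec:alg}

In this section the scoring protocol is part of the input. The manipulators must
cast single-peaked votes, but any number of nonmanipulators may be mavericks.

\begin{theorem}\label{t:two}
Given a scoring protocol, an axis, a candidate $p$, a list $S$ of arbitrary
votes, and $t\in\{1,2\}$, one can decide in polynomial time whether adding $t$
single-peaked votes to $S$ can make $p$ a winner.
\end{theorem}

Together with the previous section, this completes the picture for Borda.

\begin{corollary}\label{c:class}
Let $t\geq1$ and $k\geq0$. Then $\ccum_t$ for Borda elections over
$k$-maverick-SP societies is in $\p$ if $t=1$ or $(t,k)=(2,0)$, and is
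$\np$-complete in all other cases.
\end{corollary}

For larger coalitions, one additional voter overcomes the hardness.

\begin{theorem}\label{t:plus}
There is a polynomial-time algorithm that, given a scoring protocol, an axis, a
candidate $p$, a list $S$ of arbitrary votes, and $t$ in unary, either correctly
reports that no $t$ single-peaked votes added to $S$ make $p$ a winner, or
outputs $t+1$ single-peaked votes that do.
\end{theorem}

Both algorithms use the fact that scores in a merge are local: whether a rank
reaches a given threshold depends on a single pairwise comparison. (A different
kind of locality underlies the plurality control algorithms
of~\cite{shield,fhh}.) Call an $\ell\times r$ matrix \emph{monotone} if its
entries $x_{ij}$ are nondecreasing in $i$ and nonincreasing in $j$.

\begin{lemma}\label{l:local}
For a merge, let $x_{ij}$ be $1$ if $b_j$ is above $a_i$ and $0$ otherwise. This
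is a bijection between merges and monotone 0-1 matrices. In every merge,
$i\leq\rk(a_i)\leq i+r$ and $j\leq\rk(b_j)\leq j+\ell$, and
\[
\rk(a_i)\geq i+j\iff x_{ij}=1,\qquad \rk(b_j)\geq i+j\iff x_{ij}=0 .
\]
\end{lemma}

For two manipulators the lemma turns the problem into 2-SAT. In general it makes
the lead of $p$ over each rival a linear function of pairwise counts, with
nonnegative coefficients. One extra vote lets us round all those counts upward
at once.

\section{Related Work}\label{sec:related}

The complexity of manipulation was first studied by Bartholdi, Tovey, and
Trick~\cite{btt}, whose greedy algorithm handles one unrestricted Borda
manipulator. Walsh~\cite{walsh}, Faliszewski et al.~\cite{shield}, and Brandt et
al.~\cite{bypass} developed the single-peaked theory. The maverick model
is taken from~\cite{fhh}. That paper shows that one maverick
makes \emph{weighted} three-candidate Borda manipulation hard. It does not
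consider unweighted manipulation.

The closest work is that of Yang and Guo~\cite{yg}, who solve single-peaked Borda
manipulation for one and two manipulators. Yang~\cite{yang} extended the
two-manipulator result to elections of bounded single-peaked width. We know of no
earlier hardness result for unweighted single-peaked Borda manipulation, even
with the coalition size as part of the input. For unrestricted elections,
hardness with two manipulators is due to Betzler, Niedermeier, and
Woeginger~\cite{bnw} and Davies et al.~\cite{davies}. From those papers we take
the plan of first prescribing scores and then realizing them by votes, and the
counting argument that makes all demands tight. The first of them also obtains
hardness with a constant number of voters. Our proofs depend on the axis and say
nothing about unrestricted elections.

Two other ingredients come from outside voting. Dujmovi\'c and Wood~\cite{dw}
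showed that every graph has a subdivision that can be drawn between two lines
with three noncrossing classes of edges. We need a variant in which the classes
are matchings, and we construct it directly. Sets of integers whose $t$-fold sums
are distinct are classical (see, e.g.,~\cite{bc}). We use the standard
construction by power sums.

For unrestricted Borda elections, Zuckerman, Procaccia, and
Rosenschein~\cite{zpr} gave a greedy algorithm that needs at most one extra
manipulator. For general scoring protocols, Xia, Conitzer, and
Procaccia~\cite{xcp} need up to $m-2$ extra manipulators, and Keller, Hassidim,
and Hazon~\cite{khh} approximate the score of the strongest rival. These
algorithms need not produce single-peaked votes, so they do not imply
Theorem~\ref{t:plus}.

\section{Conclusions and Open Directions}

Single-peakedness makes unweighted Borda manipulation easy for at most two
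manipulators. A third manipulator or a single maverick restores
$\np$-completeness. For single-peaked coalitions this worst-case protection is
thin, since a coalition with one member to spare can find its votes in polynomial
time under any scoring protocol.

It would be interesting to classify the families of scoring protocols that are
hard for three single-peaked manipulators. Our reduction uses the equal gaps
between consecutive Borda scores. One could also ask whether two manipulators
remain tractable when every vote may be a few adjacent swaps away from being
single-peaked.

\appendix

\section{Formal Definitions}\label{app:defs}

\begin{definition}
An instance of $\demand(t,\mu)$ consists of an axis, a candidate $p$, and an
integer $g(c)$, written in unary, for each candidate $c\neq p$. It is a yes
instance if there are votes $\sigma_1,\ldots,\sigma_t$ that all rank $p$ first,
include at least $t-\mu$ merges, and satisfy~\eqref{e:demand}.
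\end{definition}

\begin{definition}
An instance of $\assign_t$ consists of
\begin{enumerate}
\item a nonempty, linearly ordered set of jobs $u$ with weights $w(u)\in\{1,2\}$,
\item a linearly ordered set of machines $v$ with loads $\lambda(v)\in\{0,1,2\}$,
where $\sum_v\lambda(v)=\sum_u w(u)$, and
\item strictly increasing maps $f_1,\ldots,f_t$ from jobs to machines such that
$f_1(u),\ldots,f_t(u)$ are distinct for each job $u$.
\end{enumerate}
It is a yes instance if each job $u$ can be assigned to one of
$f_1(u),\ldots,f_t(u)$ so that each machine $v$ receives total weight exactly
$\lambda(v)$.
\end{definition}

We reduce from the following two problems, each proved $\np$-complete in the
paper cited.

\begin{definition}[\cite{gonzalez}]
An RX3C instance consists of a finite set $U$ and a family $\mathcal Z$ of
three-element subsets of $U$ such that each element lies in exactly three members
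of $\mathcal Z$. It is a yes instance if some subfamily partitions $U$.
\end{definition}

\begin{definition}[\cite{bks}]
A $(3,\mathrm{B}2)$-SAT instance is a CNF formula in which every clause has
exactly three literals and every literal, positive or negative, occurs exactly
twice. It is a yes instance if it is satisfiable.
\end{definition}

\section{Proofs from Section~\ref{sec:hard}}

\subsection{Proofs of Lemmas~\ref{l:assign} and~\ref{l:encode}}

\begin{restated}{Lemma~\ref{l:assign}}
For each $t\geq3$, $\assign_t$ is $\np$-hard. This holds even if, for every
machine, the total weight of the jobs that may use it exceeds its load by at
most $2$.
\end{restated}

\begin{proof}
Let $(U,\mathcal Z)$ be an RX3C instance with $U\neq\emptyset$, and note that
$\|\mathcal Z\|=\|U\|$.

\smallskip\noindent\textbf{A cubic graph}\quad
We define a cubic graph $H$ with edge weights and vertex loads. Each $e\in U$
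gives two vertices, $e^+$ and $e^-$. Each $Z=\{e_1,e_2,e_3\}\in\mathcal Z$ gives
a hexagon on the vertices $Z_i^+,Z_i^-$, with $i$ taken modulo $3$. Its edges
$Z_i^+Z_i^-$ have weight $2$, and its edges $Z_i^-Z_{i+1}^+$ have weight $1$. We
add the \emph{spokes} $Z_i^+e_i^+$ and $Z_i^-e_i^-$, of weight $1$. Each $e^+$
has load $1$, and all other vertices have load $2$. The total weight and the
total load both equal $15\|U\|$. An \emph{allocation} gives each edge to one of
its ends so that every vertex receives exactly its load.

A hexagon vertex must receive either just its heavy edge or just its two light
edges. If $Z_i^+$ receives its heavy edge, then $Z_i^-$ receives both of its
light edges, and so $Z_{i+1}^+$ receives its heavy edge. Thus there are exactly
two ways to meet the loads in a hexagon. In the first, which we call
\emph{choosing} $Z$, the vertices $Z_i^+$ receive the heavy edges and give their
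spokes to the $e_i^+$, while the vertices $Z_i^-$ receive all their light edges.
In the second, the signs are exchanged. So $e^+$ receives the number of chosen
sets containing $e$, and $e^-$ receives three minus that number. Hence $H$ has
an allocation if and only if $(U,\mathcal Z)$ is a yes instance.

\smallskip\noindent\textbf{A layout}\quad
We subdivide $H$ so that its nodes lie in layers $0,1,2,\ldots$, each of which is
an ordered list. Edges will join consecutive layers and will have colors $1$,
$2$, and $3$. For each vertex $x$ of $H$ in turn, append the following nodes to
the first four layers.
\begin{itemize}
\item Layer $0$ gets a node $x^0$.
\item Layer $1$ gets nodes $x^1,x^2$, joined to $x^0$ in colors $1$ and $2$,
respectively.
\item Layer $2$ gets $x$ itself and then a node $x'$. The edges $x^1x$ and
$x^2x'$ have color $3$.
\item Layer $3$ gets three nodes, labeled by the three edges of $H$ at $x$. The
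first two are joined to $x$ in colors $1$ and $2$, respectively. The third is
joined to $x'$ in color $1$.
\end{itemize}
Thus three paths lead from $x$ to layer $3$, one of them by way of layer $0$.

We next sort the labels, in rounds that add two layers each. The first new layer
is a copy of the current last layer, and each node is joined to its copy in
color $3$. The second is a copy of the first with two neighboring nodes
exchanged. Here each node is joined to its copy in color $1$, except that one of
the two exchanged nodes uses color $2$. Copies inherit labels. After
$O(\|V(H)\|^2)$ suitable rounds, the two nodes of each label are consecutive. We
add one more copy layer using color $3$. Finally we add a layer with one node per
label, in the same order, and join that node to the first and second nodes with
its label in colors $1$ and $2$, respectively.

The result is a subdivision of $H$. Call the nodes in odd layers jobs and those
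in even layers machines, so that the vertices of $H$ are machines. Order each
kind first by layer and then by position within the layer. Colors $1$ and $2$
always join a job to the preceding layer, and color $3$ always joins a job to the
following layer. Between two consecutive layers, each color forms an
order-preserving matching. Therefore color $s$ defines a strictly increasing
partial map $f_s$ from jobs to machines. Each job has two distinct neighbors.

On the path that replaces an edge of weight $w$, give every job weight $w$ and
every interior machine load $w$. The vertices of $H$ keep their loads. Each
interior machine must receive exactly one job, and the path has one more job
than it has interior machines. So exactly one job goes to an end of the path, and
either end is possible. Hence the jobs can be assigned to neighboring machines,
meeting all loads, if and only if $H$ has an allocation. The total weight still
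equals the total load.

\smallskip\noindent\textbf{Completing the maps}\quad
Let $f_s$ be empty for $3<s\leq t$. As long as some $f_s(u)$ is undefined, create
a new machine of load $0$ and make it $f_s(u)$. Insert it after the existing
$f_s$-images of earlier jobs and before those of later jobs. This is possible
because $f_s$ is increasing so far, and it keeps all the maps strictly
increasing. The new machines can receive no job, so the answer is unchanged.

For the last claim of the lemma, the weight that may use a machine and the load
of that machine are $4$ and $2$ for a hexagon vertex, $3$ and $1$ for $e^+$, and
$3$ and $2$ for $e^-$. They are $2w$ and $w$ for an interior machine, and $w$
and $0$ for a new machine, where $w\leq 2$.
\end{proof}

\begin{restated}{Lemma~\ref{l:encode}}
For each $t\geq3$, $\assign_t$ reduces to $\demand(t,0)$.
\end{restated}

\begin{proof}
Number the machines $0,\ldots,M-1$ in order. Put $K=tM^t$ and
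\[ y_v=1+(t+1)\sum_{q=1}^t v^qK^{q-1}\qquad(0\leq v<M). \]
Then $y_0=1$ and $y_{v+1}-y_v\geq2$. Since $t$ is fixed, these numbers are
polynomially bounded. They have the following property.
\begin{quote}
$(*)$\quad If two multisets of $t$ machines have $y$-sums that differ by at
most $t$, then the multisets are equal.
\end{quote}
Indeed, the $y$-sum of such a multiset is $t+(t+1)\sum_q P_qK^{q-1}$, where
$P_q<K$ is the sum of the $q$th powers of its members. The two sums are congruent
modulo $t+1$ and hence are equal. Comparing base-$K$ digits shows that the
multisets have the same $P_1,\ldots,P_t$. By Newton's identities, these power
sums determine a multiset of $t$ numbers.

\smallskip\noindent\textbf{The construction}\quad
There are $r=y_{M-1}$ right candidates, and $b_{y_v}$ is the \emph{marker} of
machine $v$. Note that $b_1$ and $b_r$ are markers. The left candidates
$a_1,\ldots,a_\ell$ consist of $w(u)$ consecutive candidates for each job $u$, in
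the order of the jobs. We write $u(a)$ for the job of a left candidate $a$.

For a merge, let $h(a)$ be the number of right candidates above the left
candidate $a$. Merges correspond exactly to sequences
$0\leq h(a_1)\leq\cdots\leq h(a_\ell)\leq r$, and
\begin{equation}\label{e:ranks}
\rk(a_i)=i+h(a_i),\qquad \rk(b_j)=j+\|\{a\mid h(a)<j\}\| .
\end{equation}
Define $t$ \emph{reference} merges by $h^0_s(a)=y_{f_s(u(a))}$, and let $g^0(c)$
be the total rank of $c$ in them. The demands are
\[
g(c)=\begin{cases}
g^0(c)-1&\text{if $c$ is a left candidate,}\\
g^0(c)+\lambda(v)&\text{if $c$ is the marker of $v$,}\\
g^0(c)&\text{otherwise.}
\end{cases}
\]
Since $\sum_v\lambda(v)=\ell$, the demands sum to $tn(n+1)/2$. That is also the
sum of all ranks in any $t$ merges. Thus merges that meet all demands meet each
one with equality.

\smallskip\noindent\textbf{From an assignment to merges}\quad
Given a valid assignment, let $h_s(a)=h_s^0(a)-1$ if $u(a)$ is assigned to
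$f_s(u(a))$, and let $h_s(a)=h_s^0(a)$ otherwise. Each $h_s$ takes values in
$\{0,\ldots,r\}$ and is constant on each job. It is nondecreasing because $f_s$
is strictly increasing. So it defines a merge. Compared with the reference
merges, each left candidate moves up by one place in exactly one vote, where it
passes the marker of its assigned machine. The marker of $v$ is passed
$\lambda(v)$ times. Hence all demands are met.

\smallskip\noindent\textbf{From merges to an assignment}\quad
Let $h_1,\ldots,h_t$ meet all demands, necessarily with equality.

We first show that left candidates occur only next to markers.
By~\eqref{e:ranks}, for $1\leq j<r$ the total rank of $b_{j+1}$ minus that of
$b_j$ is
\begin{equation}\label{e:gap}
t+\|\{(a,s)\mid h_s(a)=j\}\| .
\end{equation}
Suppose neither $b_j$ nor $b_{j+1}$ is a marker. Then both have the same total
ranks as in the reference merges, where the set in~\eqref{e:gap} is empty. So
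that set is empty for $h_1,\ldots,h_t$ too. Since also $0=y_0-1$ and
$r=y_{M-1}$, we can always write, in a unique way,
\[ h_s(a)=y_{v_s(a)}-\epsilon_s(a), \]
where $v_s(a)$ is a machine and $\epsilon_s(a)\in\{0,1\}$.

Now fix a left candidate $a$, and let $u=u(a)$. Its demand says that
\[ \sum_s y_{v_s(a)}-\sum_s y_{f_s(u)}=\sum_s\epsilon_s(a)-1 . \]
The right side lies between $-1$ and $t-1$. By $(*)$,
\begin{equation}\label{e:multi}
\{v_1(a),\ldots,v_t(a)\}=\{f_1(u),\ldots,f_t(u)\}\quad\text{as multisets.}
\end{equation}
It follows that $\epsilon_s(a)=1$ for exactly one $s$. For that $s$, put
$\varphi(a)=v_s(a)$. By~\eqref{e:multi}, job $u$ may use machine $\varphi(a)$.

If $a_i$ and $a_{i+1}$ belong to the same job, then their demands give
$\sum_s h_s(a_i)=\sum_s h_s(a_{i+1})$. Since $h_s(a_i)\leq h_s(a_{i+1})$ for
every $s$, equality holds for every $s$. Hence $\varphi(a_i)=\varphi(a_{i+1})$,
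and so $\varphi$ assigns whole jobs to machines.

Finally, consider a machine $v$. A left candidate $a$ is above the marker of $v$
in vote $s$ exactly if either $v_s(a)<v$, or $v_s(a)=v$ and $\epsilon_s(a)=1$.
By~\eqref{e:multi}, the number of pairs $(a,s)$ of the first kind is the same as
in the reference merges, which have no pairs of the second kind. So the demand of
the marker says that there are exactly $\lambda(v)$ pairs of the second kind.
That is, exactly $\lambda(v)$ left candidates have $\varphi(a)=v$, and machine
$v$ receives total weight $\lambda(v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:few}}

\begin{restated}{Theorem~\ref{t:few}}
For each $t\geq3$, $\ccum_t$ for Borda elections over single-peaked societies is
$\np$-complete even with $t+4$ nonmanipulators, all but one of whom cast the same
vote.
\end{restated}

\begin{proof}
Take the $\demand(t,0)$ instance produced by the two proofs above. Add a guard
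$z$ at the left end, write the axis as $c_1=z,c_2,\ldots,c_N$, and put
$g(z)=t(n+1)$ and $g(p)=0$.

We claim that $g(c_{i+1})-g(c_i)\leq t+2$ for all $i<N$. From $z$ to $p$ the
values of $g$ are nonincreasing. Next, $g(b_1)=t+\lambda(0)\leq t+2$. For the
remaining steps, apply~\eqref{e:gap} to the reference merges. If $b_j$ is the
marker of $v$, then $g(b_{j+1})-g(b_j)$ is $t-\lambda(v)$ plus the total weight
of the jobs that may use $v$. This is at most $t+2$ by Lemma~\ref{l:assign}. If
$b_j$ is not a marker, the difference is $t$ or $t$ plus a load, which again is
at most $t+2$.

Let $e_i=t+2-(g(c_{i+1})-g(c_i))\geq0$, and add $\sum_i e_i$ dummies to the left
of $z$. One nonmanipulator votes $c_1>\cdots>c_N$ with $e_i$ dummies inserted
between $c_i$ and $c_{i+1}$, using the dummies in order of their distance from
$z$. The other $t+3$ rank the whole axis from right to left. These votes are
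single-peaked, and
\[
\score_S(c_{i+1})-\score_S(c_i)=(t+3)-(1+e_i)=g(c_{i+1})-g(c_i).
\]
Thus $\score_S(c_i)-\score_S(p)=g(c_i)$ for all $i$.

The dummies are below $z$ in every vote of $S$ and in every merge, so they cannot
beat $p$ unless $z$ does. In a merge, $z$ has rank at most $n+1$. Its demand is
therefore met exactly if, in all $t$ merges, the $n$ original rivals of $p$ occupy
ranks $1,\ldots,n$. So $p$ can be made a winner if and only if the
$\demand(t,0)$ instance is a yes instance.
\end{proof}

\subsection{Proof of Theorem~\ref{t:maverick}}

\begin{restated}{Theorem~\ref{t:maverick}}
For each $k\geq1$, $\ccum_2$ for Borda elections over $k$-maverick-SP societies
is $\np$-complete.
\end{restated}

\begin{proof}
By Lemma~\ref{l:demav}, it suffices to reduce $(3,\mathrm{B}2)$-SAT to
$\demand(2,1)$. Take a formula with variables $0,\ldots,\nu-1$ and clauses
$0,\ldots,\kappa-1$. We have $3\kappa=4\nu$, so $\nu$ is a multiple of $3$.

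Each literal gets a \emph{block} of three candidates that are consecutive on the
axis. The one nearest to $p$ is the block's \emph{leader}. The next two stand for
the two occurrences of the literal, and have \emph{offsets} $1$ and $0$, in that
order. Positive blocks are left of $p$ and negative blocks are right of $p$. On
each side the block of variable $0$ is farthest from $p$, the block of variable
$1$ is next, and so on. Thus $n=6\nu$.

It is easier here to count points than ranks. Let $P(c)$ be $n$ minus the rank of
$c$ in the merge, and define $Q(c)$ likewise for the unrestricted vote. Both are
bijections from the rivals of $p$ to $\{0,\ldots,n-1\}$. We set
$g(c)=2n-\mathrm{cap}(c)$, so that the demand of $c$ reads
$P(c)+Q(c)\leq\mathrm{cap}(c)$. The capacities are as follows.
\begin{enumerate}
\item Both leaders of variable $i=3q+e$, where $e\in\{0,1,2\}$, have capacity
$(6i+5)+(6q+e)$.
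\item An occurrence of variable $i$ in clause $j$, with offset $o$, has capacity
$(6i+3+o)+(2\nu+3j+1)$.
\end{enumerate}
Say that $P$ \emph{encodes} a truth assignment if, for every variable $i$, the
block of the false literal gets $6i+5,6i+4,6i+3$ and the block of the true literal
gets $6i+2,6i+1,6i$, in order of increasing distance from $p$. Each truth
assignment is encoded by a merge.

Suppose the formula is satisfiable, and let $P$ encode a satisfying assignment.
For $i=3q+e$, let $Q$ give $6q+e$ to the false leader and $6q+3+e$ to the true
leader. Both reach their capacity exactly, and the leaders use the values
$0,\ldots,2\nu-1$. In clause $j$, let $Q$ give $2\nu+3j+2$ to one true
occurrence, and $2\nu+3j$ and $2\nu+3j+1$ to the other two occurrences. An
occurrence has $P$-value $6i+o$ if it is true and $6i+3+o$ if it is false, so all
capacities are respected.

Conversely, suppose $P$ and $Q$ respect all capacities. For each variable, call
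the leader with the larger $P$-value \emph{upper} and the other \emph{lower}. We
show by induction on $q$ that
\begin{enumerate}
\item[(i)] for each $i<3q$, one block of variable $i$ has $P$-values
$6i+5,6i+4,6i+3$ and the other has $6i+2,6i+1,6i$, and
\item[(ii)] the leaders of these variables hold the $Q$-values $0,\ldots,6q-1$.
\end{enumerate}
There is nothing to prove for $q=0$. Assume the claim for some $q<\nu/3$.

Go through $e=0,1,2$ in turn, with $i=3q+e$. When we reach $e$, all $P$-values
below $6i$ and all $Q$-values below $6q+e$ are known to be held by candidates of
earlier variables. In a merge, the upper leader of $i$ is above the other five
candidates of variable $i$. So it has $P\geq6i+5$ and $Q\geq6q+e$, and its
capacity forces equality in both. The six candidates of variable $i$ therefore
hold the $P$-values $6i,\ldots,6i+5$, and we can go on to the next $e$.

All $Q$-values below $6q+3$ are now taken. Go through $e=0,1,2$ once more. The
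lower leader of $i=3q+e$ is above the two other members of its block, so it has
$P\geq6i+2$. It has $Q\geq6q+3+e$, since all smaller values are taken. Its
capacity again forces equality in both. This gives (i) and (ii) for $q+1$.

Hence $P$ encodes a truth assignment, and all occurrences have $Q\geq2\nu$.
Suppose that clause $j$ is false under this assignment. By their capacities, its
three occurrences have $Q\leq2\nu+3j+1$. Every occurrence in a clause $j'<j$, true
or false, has $Q\leq2\nu+3j'+4\leq2\nu+3j+1$. So $3j+3$ candidates have distinct
$Q$-values among the $3j+2$ numbers $2\nu,\ldots,2\nu+3j+1$, which is impossible.
Thus the formula is satisfied.
\end{proof}

\section{Proofs from Section~\ref{sec:alg}}

Throughout this section, $g(c)=\score_S(c)-\score_S(p)$ under the given scoring
protocol. As shown in Section~\ref{sec:prelims}, single-peaked manipulators need
only consider merges.

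\begin{proof}[Proof of Lemma~\ref{l:local}]
In the notation of~\eqref{e:ranks}, $x_{ij}=1$ exactly if $j\leq h(a_i)$. So
monotone 0-1 matrices correspond to nondecreasing sequences $h$, and these
correspond to merges. Moreover,
\[
\rk(a_i)=i+\sum_j x_{ij},\qquad \rk(b_j)=j+\sum_i(1-x_{ij}).
\]
The remaining claims follow because the ones in each row, and the zeros in each
column, form an initial segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $t=2$. We use Boolean variables $x^1_{ij}$ and $x^2_{ij}$ for the matrices of
the two merges $\sigma_1$ and $\sigma_2$. Monotonicity is expressed by the
implications $x^s_{ij}\Rightarrow x^s_{i+1,j}$ and
$x^s_{i,j+1}\Rightarrow x^s_{ij}$. For every $c\neq p$ and all
$q_1,q_2\in\{1,\ldots,n\}$ such that
$(\alpha_0-\alpha_{q_1})+(\alpha_0-\alpha_{q_2})<g(c)$, we add the clause
\[ \rk_{\sigma_1}(c)>q_1\ \ \vee\ \ \rk_{\sigma_2}(c)>q_2 . \]
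By Lemma~\ref{l:local}, each disjunct is a literal or a constant. If $c$ beats
$p$, then the clause for the actual ranks of $c$ is present and violated. If some
clause for $c$ is violated, then $c$ beats $p$, because $\alpha$ is
nonincreasing. So successful pairs of merges are exactly the solutions of a 2-SAT
instance of polynomial size. For $t=1$, drop everything that refers to the second
vote.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:class}]
The hard cases are Theorems~\ref{t:main} and~\ref{t:maverick}. In the other
cases, reject if $S$ has more than $k$ mavericks. If it has exactly $k$, the
manipulators must be single-peaked and Theorem~\ref{t:two} applies. If it has
fewer, then $k\geq1$, so $t=1$ and the manipulator is unrestricted. It is then
optimal to rank $p$ first and the other candidates in increasing order of
$\score_S$~\cite{btt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plus}]
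Put $\gamma_q=\alpha_{q-1}-\alpha_q\geq0$. By Lemma~\ref{l:local}, a merge with
matrix $x$ gives $p$ a lead of $(\alpha_0-\alpha_i)+\sum_j\gamma_{i+j}x_{ij}$
over $a_i$, and a lead of $(\alpha_0-\alpha_j)+\sum_i\gamma_{i+j}(1-x_{ij})$ over
$b_j$. So $t$ merges whose matrices sum to $X$ make $p$ a winner exactly if
\begin{equation}\label{e:lp}
\begin{aligned}
t(\alpha_0-\alpha_i)+\sum_j\gamma_{i+j}X_{ij}&\geq g(a_i)&&(1\leq i\leq\ell),\\
t(\alpha_0-\alpha_j)+\sum_i\gamma_{i+j}(t-X_{ij})&\geq g(b_j)&&(1\leq j\leq r).
\end{aligned}
\end{equation}
By linear programming, look for a monotone rational matrix $X$ with entries in
$[0,t]$ that satisfies~\eqref{e:lp}. If there is none, then $t$ manipulators
cannot succeed.

Otherwise, let $X'_{ij}=\lceil X_{ij}\rceil$. This matrix is monotone. For
$s=1,\ldots,t+1$, the 0-1 matrix that has a one wherever $X'_{ij}\geq s$ is
monotone too, and so defines a merge. These $t+1$ matrices sum to $X'$. Since
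$X'_{ij}\geq X_{ij}$ and $t+1-X'_{ij}\geq t-X_{ij}$, the
inequalities~\eqref{e:lp} remain true with $t+1$ and $X'$ in place of $t$ and
$X$. Hence these $t+1$ merges make $p$ a winner.
\end{proof}

\begin{thebibliography}{99}

\bibitem{btt}
J.~Bartholdi, III, C.~Tovey, and M.~Trick.
The computational difficulty of manipulating an election.
\emph{Social Choice and Welfare}, 6(3):227--241, 1989.

\bibitem{bks}
P.~Berman, M.~Karpinski, and A.~Scott.
Approximation hardness of short symmetric instances of MAX-3SAT.
ECCC Report TR03-049, 2003.

\bibitem{bnw}
N.~Betzler, R.~Niedermeier, and G.~Woeginger.
Unweighted coalitional manipulation under the Borda rule is NP-hard.
In \emph{Proc.\ of IJCAI-11}, pages 55--60, 2011.

\bibitem{bc}
R.~Bose and S.~Chowla.
Theorems in the additive theory of numbers.
\emph{Commentarii Mathematici Helvetici}, 37:141--147, 1962.

\bibitem{bypass}
F.~Brandt, M.~Brill, E.~Hemaspaandra, and L.~Hemaspaandra.
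Bypassing combinatorial protections: Polynomial-time algorithms for
single-peaked electorates.
In \emph{Proc.\ of AAAI-10}, pages 715--722, 2010.

\bibitem{davies}
J.~Davies, G.~Katsirelos, N.~Narodytska, T.~Walsh, and L.~Xia.
Complexity of and algorithms for the manipulation of Borda, Nanson's and
Baldwin's voting rules.
\emph{Artificial Intelligence}, 217:20--42, 2014.

\bibitem{dw}
V.~Dujmovi\'c and D.~Wood.
Stacks, queues and tracks: Layouts of graph subdivisions.
\emph{Discrete Mathematics and Theoretical Computer Science}, 7:155--202, 2005.

\bibitem{elp}
E.~Elkind, M.~Lackner, and D.~Peters.
Preference restrictions in computational social choice: A survey.
arXiv:2205.09092.

\bibitem{fhh}
P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra.
The complexity of manipulative attacks in nearly single-peaked electorates.
\emph{Artificial Intelligence}, 207:69--99, 2014. Also arXiv:1105.5032.

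\bibitem{shield}
P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
The shield that never was: Societies with single-peaked preferences are more
open to manipulation and control.
\emph{Information and Computation}, 209:89--107, 2011.

\bibitem{gonzalez}
T.~Gonzalez.
Clustering to minimize the maximum intercluster distance.
\emph{Theoretical Computer Science}, 38:293--306, 1985.

\bibitem{khh}
O.~Keller, A.~Hassidim, and N.~Hazon.
New approximations for coalitional manipulation in general scoring rules.
arXiv:1708.04862, 2017.

\bibitem{walsh}
T.~Walsh.
Uncertainty in preference elicitation and aggregation.
In \emph{Proc.\ of AAAI-07}, pages 3--8, 2007.

\bibitem{xcp}
L.~Xia, V.~Conitzer, and A.~Procaccia.
A scheduling approach to coalitional manipulation.
In \emph{Proc.\ of EC-10}, pages 275--284, 2010.

\bibitem{yang}
Y.~Yang.
Manipulation with bounded single-peaked width: A parameterized study.
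In \emph{Proc.\ of AAMAS-15}, pages 77--85, 2015.

\bibitem{yg}
Y.~Yang and J.~Guo.
Exact algorithms for weighted and unweighted Borda manipulation problems.
\emph{Theoretical Computer Science}, 622:79--89, 2016. Also arXiv:1304.3145.

\bibitem{zpr}
M.~Zuckerman, A.~Procaccia, and J.~Rosenschein.
Algorithms for the coalitional manipulation problem.
\emph{Artificial Intelligence}, 173(2):392--412, 2009.

\end{thebibliography}
\end{document}
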